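\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Curvature blow-up and shrinking loops\\ in the anisotropic flow of networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar networks with triple junctions moving by anisotropic curvature. Provided that no two adjacent curves disappear simultaneously, we prove that the $L^2$ norm of the curvature blows up in finite time if and only if a loop shrinks to a point. In particular, an embedded triod in a convex set evolves until its junction reaches an endpoint. In the Euclidean case the curvature bound needs no proviso: for embedded networks in a convex set, blow-up occurs exactly when a non-hexagonal region vanishes. The multiplicity-one conjecture is not used.
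\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the singularities of a planar network moving by the gradient flow of a smooth elliptic anisotropic length. Kr\"oner, Novaga and Pozzi \cite{KNP} constructed the maximal solution for an immersed triod, that is, three curves with one junction and three fixed endpoints. They proved that, if the maximal time $T$ is finite, then a length tends to zero or the $L^2$ norm of the anisotropic curvature is unbounded. Their theorem does not say when the second alternative occurs, or whether it can occur for an embedded triod. Since then, global existence has been obtained for triods close to a minimizer \cite{GNP}; see also the discussion in \cite{BeKh}.

More is known for embedded networks in the isotropic case, for which we refer to the survey \cite{MNPS}. The singularities are described in \cite{MNT,MMN} for triods and in \cite{MNP2} for networks with two junctions. For general networks, the absence of blow-up when the lengths stay positive, and the curvature bound for trees, are known under the multiplicity-one conjecture \cite{MNPS,MNP0}.

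Our main result, Theorem~\ref{main}, identifies the cause of the blow-up. Call a curve \emph{collapsing} if its length tends to zero as $t\to T$. Consider an immersed network of arbitrary topology, and assume \emph{one} of the following conditions.
\begin{enumerate}[(H1)]
\item At each junction at most one of the three concurring curves collapses (a closed curve counts twice).
\item The anisotropy is the Euclidean norm.
\item The length of the network inside any ball of radius $r$ is at most $\Lambda r$, with $\Lambda$ independent of time.
\end{enumerate}
Then the $L^2$ norm of the curvature stays bounded unless a loop shrinks, in the sense of Definition~\ref{loop}. Under (H1) the converse holds too. Condition (H1) is automatic for triods with distinct endpoints, and for every network whose lengths stay positive. For embedded triods in a convex set, the second alternative of \cite{KNP} therefore never occurs, and we obtain convergence to the minimizer whenever $T=\infty$ (Corollary~\ref{triod}). Under (H2) we obtain the $L^2$ curvature bound in the two conditional results above without the conjecture (Corollary~\ref{embedded}). For a single closed curve, the link between singularities and self-intersections is due to Angenent \cite{An2} and Oaks \cite{Oaks}.

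The main difficulty is that Huisken's monotonicity formula \cite{Hu} is not available for a general anisotropy. We work instead with a function of the tangent angle which is continuous across the junctions and solves a scalar parabolic problem. In the isotropic case this is the angle used for trees in \cite{INS}. We show that it extends continuously to time $T$, using the methods of De Giorgi and Moser \cite{LSU,Mo} and a lower bound for the gap between two sheets, in the spirit of \cite{BaKl}. This requires a local form of (H3). Under (H1) we derive it from Hamilton's isoperimetric ratio \cite{Ha}, which was adapted to isotropic networks in \cite{MNT,MNP2}.

One case remains open: we have not proved (H3) when the anisotropy is not Euclidean and two adjacent curves collapse simultaneously. We also make no claim on the multiplicity-one conjecture itself.

\smallskip
Section~\ref{s2} fixes the notation and introduces the angle function. Section~\ref{s3} contains integral estimates which do not depend on the lengths of the curves. The density bound is proved in Section~\ref{s4}, the continuity of the angle in Section~\ref{s5}, and the main result in Section~\ref{s6}. Three auxiliary lemmas are deferred to the Appendix.

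\section{Notation and preliminary definitions}\label{s2}

\subsection{Anisotropic curvature}

We follow the conventions of \cite{KNP}. A regular curve has arc-length $s$, tangent $\tau=(\sin\theta,-\cos\theta)$, normal $\nu=\tau^\perp$ and curvature $\kappa=\theta_s$, where $\perp$ is the anticlockwise rotation by $\pi/2$. The anisotropy $\varphi$ is a norm on $\R^2$, smooth away from the origin, with $\varphi^2$ uniformly convex. Its unit ball is $W$ and its polar norm is $\varphi^\circ$. We set
\[
\phi(\theta)=\varphi^\circ(\nu),\quad N(\theta)=D\varphi^\circ(\nu),\quad \mu=\phi+\phi'',\quad \psi=\phi\mu,\quad \kappa_\varphi=\mu\kappa,\quad V=\psi\kappa .
\]
The functions $\phi,\mu,\psi$ are positive and $\pi$-periodic. The map $N$ parametrizes $\partial W$, with $N'=-\mu\tau$ and $\det(N,N')=\psi$. The flow is
\begin{equation}\label{flow}
u_t=V\nu+\lambda\tau ,
\end{equation}
and by \cite[Lemma 2.1]{KNP} it implies
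\begin{equation}\label{laws}
\theta_t=V_s+\lambda\kappa,\qquad V_t=(\psi V_s)_s+\kappa V^2+\lambda V_s,\qquad (ds)_t=(\lambda_s-\kappa V)\,ds .
\end{equation}
A graph $y=f(t,\xi)$ solves
\begin{equation}\label{graph}
f_t=\alpha(f_\xi)f_{\xi\xi},\qquad \alpha=\psi/(1+f_\xi^2).
\end{equation}
We use the interior estimates for this equation \cite{LSU}: if $f_\xi$ is bounded on a parabolic cylinder of radius $r$, then all higher derivatives are bounded on the cylinder of radius $r/2$, and $|f_{\xi\xi}|\le C/r$ there.

\subsection{The geometric problem}

Let $G$ be a finite connected graph whose vertices have order three (\emph{junctions}) or one (\emph{endpoints}), with at least one junction. An edge may join a junction to itself.

\begin{defi}
A \emph{geometric solution} is a continuous map $u:[0,T)\times G\to\R^2$, smooth on each edge, with the following properties. Each edge is a regular curve moving by \eqref{flow}, the endpoints do not move, and at each junction
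\begin{equation}\label{HC}
N^1+N^2+N^3=0,
\end{equation}
where the three curves are oriented away from the junction.
\end{defi}

Self-intersections are allowed. We assume that the endpoints of the given solution have distinct positions, and we parametrize each edge with constant speed by $x\in[0,1]$. The solutions of \cite{KNP} are smooth for $t>0$, so smoothness at $t=0$ is no restriction. We write
\[
E=\int_G \frac{V^2}{\phi}\,ds=\int_G\kappa_\varphi^2\,\varphi^\circ(\nu)\,ds,\qquad X=\int_G V_s^2\,ds,\qquad M=\max_G|V|.
\]
Thus $E$ is comparable to $\|\kappa_\varphi\|_{L^2}^2$.

At an endpoint $P$ we have $V=\lambda=0$. Glue to the network its image under $z\mapsto 2P-z$. Near $P$ the result is an odd solution of \eqref{graph}, which is smooth for $t>0$. We obtain a geometric solution in which $P$ is the midpoint of an edge, and we call it the \emph{double} at $P$.

\subsection{The angle function}

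The first lemma rests on the classical affine regular hexagons inscribed in $W$.

\begin{lemma}\label{hex}
There is an increasing diffeomorphism $\beta$ of $\R$, with $\beta(\theta)>\theta$ and $\beta^3(\theta)=\theta+\pi$, such that \eqref{HC} holds if and only if the three angles are $\theta,\beta^2(\theta),\beta^4(\theta)$, up to order and modulo $2\pi$. Moreover
\begin{equation}\label{sector}
\sigma_0:=\int_0^\pi\psi-2\max_\theta\int_\theta^{\beta(\theta)}\psi>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi_0\in\partial W$. By strict convexity, $\partial W$ and $\xi_0+\partial W$ meet in exactly two points, one on each side of $\R\xi_0$. Let $\xi_1$ be the one with $\det(\xi_0,\xi_1)>0$. Iterating the map $\xi_0\mapsto\xi_1$ gives $\xi_2=\xi_1-\xi_0$ and $\xi_3=-\xi_0$, so the other point is $\xi_5$. The intersection is transversal because $\xi_2\ne\pm\xi_1$. The map is therefore smooth and of order six, and $\beta$ is its lift through $N$. If $\xi_0+\xi'+\xi''=0$ with $\xi',\xi''\in\partial W$, then $-\xi''\in\{\xi_1,\xi_5\}$, so $\{\xi',\xi''\}=\{\xi_2,\xi_4\}$. The converse is clear.

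For $\xi_0=N(\theta)$, the area of the sector of $W$ between $\xi_0$ and $\xi_1$ is $\frac12\int_\theta^{\beta(\theta)}\psi$. The triangles with vertices $0,\xi_k,\xi_{k+1}$ all have the same area $\Delta$, so the next two sectors have total area larger than $2\Delta$. If $a\xi_0+b\xi_1\in W$ with $a,b\ge0$, adding $b(\xi_0-\xi_1)$ gives $a+b\le 1+b$. So $a\le1$, and likewise $b\le 1$. The first sector thus has area at most $2\Delta$, which proves \eqref{sector}.
\end{proof}

The angles at a junction lie in a compact subset of $(0,\pi)$. Hence there is $c_0>0$ such that, at a junction,
\begin{equation}\label{span}
\max_i\,\tau^i\cdot e\ge 2c_0\quad\text{for every unit vector } e,\qquad |u_t|\le C\max_i|V^i| .
\end{equation}
When a path passes through a junction, its angle jumps from $\theta$ to $\beta^{\pm1}(\theta)$.

The diffeomorphism $\Omega=\frac13(\mathrm{id}+\beta+\beta^2)$ satisfies $\Omega\circ\beta=\Omega+\pi/3$. Therefore
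\[
\omega:=\Omega(\theta)\pmod{\pi/3}
\]
is independent of the orientation of the edges and is continuous on $G$. Its integral $\oint\omega_s\,ds$ along a closed path belongs to $\frac\pi3\mathbb Z$, and so does not depend on time. Note that $\omega_s=\Omega'V/\psi$.

By Lemma~\ref{hex}, $\sum_{k=0}^2N(\Omega^{-1}(b+2k\pi/3))=0$ for all $b$. Differentiate in $b$, rotate by $\pi/2$ and multiply by the velocity of the junction. This gives
\begin{equation}\label{kirch}
\sum_{i=1}^3\frac{\mu(\theta^i)}{\Omega'(\theta^i)}\,V^i=0 .
\end{equation}

Let $U\subset G$ be a connected union of closed arcs on which $\omega$ has a continuous real-valued lift. On each edge $\theta=\vartheta(\omega)$, where $\vartheta(b)=\Omega^{-1}(b+k\pi/3)$ and the integer $k$ depends on the edge. Given $b_0\in\R$ and a bounded piecewise continuous function $g\ge0$, set
\begin{equation}\label{defF}
\cN=\int_{b_0}^\omega g(b)\,\frac{d}{db}N(\vartheta(b))\,db,\qquad
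F=\cN\cdot\nu=\int_{b_0}^\omega g\,\mu(\vartheta)\,\vartheta'\,\sin(\theta-\vartheta)\,db .
\end{equation}

\begin{lemma}\label{energy}
For every smooth function $\eta(t,z)$, evaluated at $z=u$,
\[
\frac{d}{dt}\int_UF\eta\,ds=\int_U\big(-g(\omega)\mu\psi\kappa^2\eta+V\cN\cdot\nabla\eta+F\eta_t\big)\,ds+\big[\eta\,\cN\cdot u_t^\perp\big]_{\partial U}.
\]
The same identity holds with $(\cN,F,g)=(N,\phi,1)$, and then no lift is needed.
\end{lemma}
\begin{proof}
We have $F\,ds=\cN\cdot u_x^\perp\,dx$ and $\cN_t\cdot\nu=0$, so $(F\,ds)_t=\cN\cdot u_{tx}^\perp\,dx$. Integrate by parts, using $\cN_s=-g\mu\kappa\tau$ and $u_t^\perp=-V\tau+\lambda\nu$. The interior terms containing $\lambda$ cancel. The terms at a junction cancel because $\sum_i\cN^i=0$ by Lemma~\ref{hex}.
\end{proof}

Taking $U=G$, $F=\phi$ and $\eta=1$, we see that the anisotropic length has derivative $-E$. Hence the lengths are bounded and $\int_0^TE\,dt<\infty$.

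\section{Integral estimates independent of the lengths}\label{s3}

In the next two statements the constants depend only on $\varphi$ and $G$. An estimate like \eqref{cubic} for isotropic trees appears in \cite{MNP0}. The way we deduce \eqref{speed} from it is borrowed from \cite{FGT}.

\begin{lemma}\label{path}
There is $c>0$ such that, whenever $M>0$, one of the following holds:
\begin{enumerate}[(i)]
\item on some edge, $\max|V|\ge cM$ and $\min|V|\le\frac12\max|V|$;
\item on some oriented cycle of $G$, $V\ge cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n$ be the number of edges, let $\gamma=\min(\mu/\Omega')/\max(\mu/\Omega')$, and put $c=(\gamma/4)^{n+1}$. Suppose that (i) fails. On an edge where $M$ is attained we have $|V|>M/2$, and we orient it so that $V>0$. Its final vertex is a junction, since $V=0$ at the endpoints. By \eqref{kirch}, another edge leaves this junction with $V\ge\gamma M/4$. We continue along that edge and repeat, losing a factor $\gamma/4$ at each step. After at most $n$ steps the path contains a cycle.
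\end{proof}

\begin{prop}\label{apriori}
We have
\begin{equation}\label{cubic}
E'+cX\le C\Big(M^3+\int_GV^4\,ds\Big),\qquad E'+\frac c2X\le CE^3 .
\end{equation}
If $T<\infty$, then
\begin{equation}\label{speed}
\int_0^T\|u_t\|_{L^\infty}\,dt<\infty .
\end{equation}
Consequently $u(t,\cdot)$ converges uniformly to a map $u(T,\cdot)$, and the length of each curve has a limit.
\end{prop}
\begin{proof}
As in \cite[Section 5.1]{KNP}, the formulas \eqref{laws} give on each edge
\[
\frac{d}{dt}\int\frac{V^2}{\phi}\,ds=\int\Big(-2\mu V_s^2+\frac{\kappa V^3}{\phi}+\frac{\phi'}{\phi^2}V^2V_s\Big)ds+\Big[2\mu V\theta_t-\frac{\lambda V^2}{\phi}\Big]_0^1 .
\]
The time derivative of \eqref{HC} shows that $\sum_i\mu V\theta_t=0$ at each junction. With \eqref{span} this proves the first inequality.

In case (i) of Lemma~\ref{path} we have $M^2\le C\int|VV_s|\,ds$. In case (ii) we have $\pi/3\le\oint\omega_s\,ds\le CE/M$. In both cases
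\[
M^2\le C(\sqrt{EX}+E^2).
\]
Since $\int V^4\,ds\le CM^2E$, the second inequality follows from Young's inequality.

Dividing it by $(1+E)^2$ shows that $X/(1+E)^2$ is integrable on $(0,T)$. Hence so is
\[
M\le C\big((EX)^{1/4}+E\big)\le C\big(X/(1+E)^2+1+E\big).
\]
On an edge of length $L$ we have $L'=[\lambda]_0^1-\int\kappa V\,ds$ and $\lambda_s=\kappa V+L'/L$. By \eqref{span}, $|L'|+\|\lambda\|_{L^\infty}\le C(M+E)$, which concludes the proof.
\end{proof}

From now on $T<\infty$, unless we say otherwise.

\begin{defi}\label{loop}
We say that \emph{a loop shrinks} at time $T$ if one of the following holds.
\begin{enumerate}[(a)]
\item There are times $t_j\to T$ and paths in $G$, or in one of its doubles, whose lengths at time $t_j$ tend to zero and whose two ends are distinct points of the graph with the same image under $u(t_j,\cdot)$.
\item Some cycle of $G$ consists of collapsing curves and has $\oint\omega_s\,ds\neq0$.
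\end{enumerate}
\end{defi}

An interior point of a non-collapsing edge is \emph{regular} if, near this point and for $t$ close to $T$, the curve is a graph over a fixed interval which converges smoothly as $t\to T$. Near a regular point $u(T,\cdot)$ is an embedding.

\begin{lemma}\label{regular}
All but countably many points of a non-collapsing edge are regular.
\end{lemma}
\begin{proof}
By \eqref{laws}, the function $k=\theta_x$ solves $k_t=L^{-2}(\psi k)_{xx}+L^{-1}(\lambda k)_x$. For $\eta\ge0$ with compact support in $(0,1)$, Kato's inequality gives
\[
\frac{d}{dt}\int|k|\eta\,dx\le\int|k|\,(\eta_t+L^{-2}\psi\eta_{xx}-L^{-1}\lambda\eta_x)\,dx .
\]
Fix $x_0\in(0,1)$ and a small $\rho>0$. By \eqref{speed}, $b(t)=\int_{t_1}^t\|\lambda\|_{L^\infty}/L\le\rho$ if $t_1$ is close to $T$. Take $\eta=\chi(|x-x_0|+b(t))$, where $\chi$ decreases from $1$ to $0$ on $[2\rho,3\rho]$. Then $\eta_t-L^{-1}\lambda\eta_x\le0$, so for $t_1\le t<T$
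\[
\int_{|x-x_0|\le\rho}|k(t)|\,dx\le\int_{|x-x_0|\le3\rho}|k(t_1)|\,dx+C_\rho\int_{t_1}^T\sqrt E\,dt .
\]
The measures $|k|\,dx$ are therefore locally bounded, and they converge weakly along some sequence $t_j\to T$. Suppose that $x_0$ is not an atom of the limit. Taking $t_1=t_j$ and $\rho$ small, we find that $\theta$ oscillates by less than $1/10$ on $[x_0-\rho,x_0+\rho]$ for all $t$ close to $T$. The chord of this arc converges to a nonzero vector. So the arc is a Lipschitz graph over a fixed line, and the interior estimates for \eqref{graph} apply.
\end{proof}

\section{The density estimate}\label{s4}

In this section and the next we assume that no loop shrinks.

\subsection{Localization}

A \emph{cluster} is a connected component of the union of the closed collapsing edges, or a single point outside this union. Fix a cluster $Z$ and let $z_0$ be its image under $u(T,\cdot)$. The cluster contains at most one endpoint. If it contains one, we pass to the double, so we may assume that it contains none.

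Let $U$ consist of $Z$ and of short closed arcs of the non-collapsing curves issuing from $Z$. Since (a) fails in Definition~\ref{loop}, we can choose the arcs and $t_0<T$ so that $u(t,\cdot)$ is injective on a neighbourhood of $U$ for $t_0\le t<T$. Since (b) fails, $\omega$ has a real-valued lift on $[t_0,T)\times U$. The set $\partial U$ is not empty. Otherwise $U=G$, and the boundary of the unbounded region would have $|\oint\omega_s\,ds|\ge2\pi$.

The non-regular points of $G$ have countably many images under $u(T,\cdot)$. We choose the points of $\partial U$ regular, with images different from these and from $z_0$. Then
\begin{equation}\label{sep}
u(T,p)\ne u(T,q)\qquad\text{for } p\in\partial U,\ q\in U\setminus\{p\}.
\end{equation}
Indeed, otherwise $q$ would be regular. Two smooth arcs, disjoint for $t<T$, would then touch at time $T$, against the strong maximum principle for \eqref{graph}. Increasing $t_0$, we fix $\rho_0>0$ such that $u(t,\partial U)$ avoids $B_{2\rho_0}(z_0)$ for $t\ge t_0$.

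The function $\omega$ is bounded on $[t_0,T)\times U$. To see this, note that $V=0$ and $V_s\le0$ at a spatial maximum outside $\partial U$; at a junction this follows from \eqref{kirch}. Hence $\omega_t\le0$ there. Minima are treated in the same way, and $\omega$ is bounded on $\partial U$.

Our aim in this section is the estimate
\begin{equation}\label{D}
\mathcal H^1\big(u(t,U)\cap B_r(z)\big)\le\Lambda r\qquad\text{for } z\in B_{\rho_0}(z_0),\ r\le1,\ t\text{ close to }T .
\end{equation}

\subsection{An isoperimetric ratio}

Under (H1), $U$ is a tree with at most two junctions. For $p,q\in U$ let $d=u(q)-u(p)$, and let
\[
A(p,q)=\frac12\int_p^q\det(u-u(p),u_s)\,ds
\]
be the signed area enclosed by the path from $p$ to $q$ and its chord. Note that $A(q,p)=-A(p,q)$.

\begin{prop}\label{ratio}
Under (H1) there is $K$ such that $|A|\le K|d|^2$ on $[t_0,T)\times U\times U$.
\end{prop}
\begin{proof}
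The ratio $A/|d|^2$ is bounded at time $t_0$. By \eqref{sep} it is bounded up to time $T$ when $p$ or $q$ lies on $\partial U$. On a compact time interval, a very short path is almost a segment or a broken line with one corner. So the ratio is bounded near the diagonal by a constant depending only on $\varphi$.

Suppose that the statement fails. Then, for arbitrarily large $K$, the function $H=K|d|^2-A$ is nonnegative up to some time $t>t_0$ and vanishes at that time at distinct points $p,q\notin\partial U$. The derivatives of $H$, as $q$ or $p$ moves with unit tangent $\tau$, are
\[
\big(2Kd-\tfrac12d^\perp\big)\cdot\tau\qquad\text{and}\qquad-\big(2Kd+\tfrac12d^\perp\big)\cdot\tau .
\]
By \eqref{span} neither point is a junction. Both derivatives vanish, so both tangent lines make an angle $O(1/K)$ with $d^\perp$.

The open chord does not meet $u(U)$. Indeed, if $u(m)$ divided it into parts $d_1,d_2$, we would have $A(p,q)=A(p,m)+A(m,q)\le K(|d_1|^2+|d_2|^2)<K|d|^2$. So the path and the chord form a Jordan curve, which is positively oriented because $A>0$. The total turning of the path, corners included, is then at least $\pi-O(1/K)$. There are at most two corners, and $V\,ds=\psi\,d\theta$ between them. Thus \eqref{sector} yields
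\begin{equation}\label{gain}
\int_p^qV\,ds\ge\sigma_0-C/K .
\end{equation}

Now move $p$ and $q$ along the curves, to the same side of the chord, with constant speeds $\sqrt{\psi(p)}$ and $\sqrt{\psi(q)}$. Let $a,b$ be the initial velocities. Since $\psi$ is $\pi$-periodic, $|a-b|\le C/K$. The initial accelerations are the normal velocities $V\nu$ at $p$ and $q$. The second derivative of $H$ in this variation is
\[
H''=2K|b-a|^2-\det(b,a)+2Kd\cdot\big(V\nu(q)-V\nu(p)\big)-\tfrac12\det\big(d,V\nu(p)+V\nu(q)\big).
\]
On the other hand,
\[
H_t=\int_p^qV\,ds+2Kd\cdot\big(u_t(q)-u_t(p)\big)-\tfrac12\det\big(d,u_t(p)+u_t(q)\big),
\]
and the tangential parts of $u_t$ do not contribute, by the first order conditions. Hence \eqref{gain} gives $0\ge H_t-H''\ge\sigma_0-C/K$, which is false for large $K$.
\end{proof}

\subsection{Bounds on the length in a ball}

\begin{prop}\label{density}
Each of (H1), (H2), (H3) implies \eqref{D}.
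\end{prop}
\begin{proof}
There is nothing to prove under (H3). Fix $z$, $r$ and $t'\in[(t_0+T)/2,T)$, and set $\varrho^2=t'+r^2-t$ for $t_0\le t\le t'$.

Under (H2), Huisken's formula \cite{Hu,MNT} applies to $\varrho^{-1}\int_Ue^{-|u-z|^2/4\varrho^2}ds$. The junction terms cancel because $\sum\tau^i=0$. So the time derivative is bounded above by the terms at $\partial U$, which are at most $C(1+\|u_t\|_{L^\infty})$. Then \eqref{speed} gives \eqref{D} at time $t'$.

Assume (H1). Let $\eta=\exp(-\sqrt{1+|u-z|^2/\varrho^2})$ and $\Theta=\varrho^{-1}\int_U\phi\eta\,ds$. We have $\eta_t\le0$, $|\nabla\eta|\le\eta/\varrho$, and $\eta\le C\varrho$ on $\partial U$. Lemma~\ref{energy} gives
\begin{equation}\label{Theta}
\Theta'\le-\frac c\varrho\int_U\kappa^2\eta\,ds+\frac{C\Theta}{\varrho^2}+C\|u_t\|_{L^\infty}.
\end{equation}
Let $0<\eps\le1$ and $h=\eps\varrho$. Cut each of the at most five curves of $U$ into arcs of length $h$ and one shorter remainder. On each arc $\eta$ is constant up to a fixed factor. Call an arc of length $h$ \emph{straight} if $h\int\kappa^2\,ds\le1$ on it. The non-straight arcs contribute at most $Ch^2\int_U\kappa^2\eta\,ds$ to $\int_U\eta\,ds$.

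A straight arc turns by at most $1$, so its diameter is at least $h/2$. By Proposition~\ref{ratio} and Lemma~\ref{diam}, the initial points of two straight arcs of the same curve are at distance at least $ch$. The straight arcs therefore contribute at most $Ch^{-1}\int_{\R^2}\eta\le C\varrho/\eps$. The remainders contribute at most $5\varrho$. Altogether,
\[
\Theta\le C/\eps+C\eps^2\varrho\int_U\kappa^2\eta\,ds .
\]
For a small fixed $\eps$, \eqref{Theta} becomes $\Theta'\le(C-\Theta)/\varrho^2+C\|u_t\|_{L^\infty}$. By \eqref{speed}, $\Theta(t')$ is bounded independently of $z,r,t'$, which is \eqref{D}.
\end{proof}

\section{Continuity of the angle at the final time}\label{s5}

We keep the setting of Section~\ref{s4} and assume \eqref{D}. Let $\omega^+$ and $\omega^-$ be the upper and lower limits of $\omega(t,p)$ as $t\to T$ and $u(t,p)\to z_0$, with $p\in U$. We shall prove that they coincide. Statements about $\omega^+$ have counterparts for $\omega^-$, obtained by reflecting the plane and the anisotropy.

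\subsection{Estimates near a maximum}

Let $Q_r(z,t)$ be the set of $(t',p)$ with $t-r^2\le t'\le t$, $p\in U$ and $|u(t',p)-z|\le r$. All cylinders below are small and close to $(z_0,T)$, so they avoid $\partial U$ and \eqref{D} applies. Fix $\delta>0$ such that $\Omega^{-1}$ oscillates by at most $1$ on intervals of length $\delta$.

Take $g=1_{(b_0,\infty)}$ in \eqref{defF} and let $f=(\omega-b_0)_+$. Where $f\le\delta$ we have $cf^2\le F\le Cf^2$ and $|\cN|\le Cf$. If $f\le\delta$ on the support of a cut-off function $\zeta$, Lemma~\ref{energy} gives
\begin{equation}\label{cacc}
\frac d{dt}\int F\zeta^2\,ds+c\int f_s^2\zeta^2\,ds\le C\int f^2\big(|\nabla\zeta|^2+|\zeta\zeta_t|\big)\,ds .
\end{equation}

\begin{lemma}\label{harnack}
There is $C_0=C_0(\varphi,\Lambda)\ge2$ with the following properties. Let $\bar\omega\in\R$ and $v=\bar\omega-\omega$.
\begin{enumerate}[(i)]
\item Let $z=u(t,p)$ and $0<a\le\delta/2$. If $v\ge0$ on $Q_{C_0r}(z,t)$ and $v(t,p)\le a$, then at time $t-r^2$ there is a point within distance $C_0r$ of $z$ where $v\le2a$.
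\item If $v\ge\eps$ on $Q_{2r}(z,t)$ and $0<\eps\le\delta/3$, then
\[
\iint_{Q_r(z,t)}|\partial_s\log\min(v,\delta)|^2\,ds\,dt\le Cr\log(\delta/\eps).
\]
\end{enumerate}
In (i), suppose that $p$ belongs to a continuously moving arc, each of whose ends has $v>2a$ or lies outside the cylinder. Then the new point can be found on that arc.
\end{lemma}
\begin{proof}
Rescale so that $r=1$ and $(z,t)=(0,0)$.

(i) Let $f=(2a-v)_+\le2a$, and suppose that $f=0$ in $B_{C_0}$ at time $-1$. Take $\zeta(z')=\chi(z')\exp(-\frac12\sqrt{1+|z'|^2})$, where $\chi$ is a cut-off between $B_{C_0-1}$ and $B_{C_0}$. By \eqref{cacc} and \eqref{D},
\[
\frac d{dt}\int F\zeta^2\,ds\le C\int F\zeta^2\,ds+Ca^2\Lambda C_0e^{-C_0}.
\]
Gronwall's inequality and Lemma~\ref{DG} give $a^2\le f(0,p)^2\le Ca^2\Lambda C_0e^{-C_0}$. This is false for large $C_0$. For the last assertion, set $f$ equal to zero outside the arc; \eqref{cacc} remains valid at this and all higher levels.

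(ii) Take $b_0=\bar\omega-\delta$, with $g(b)=(\bar\omega-b)^{-2}$ on $(b_0,\bar\omega-\eps]$ and $g=0$ elsewhere. On $Q_2$ we have $|\cN|^2\le Cg(\omega)$ and $0\le F\le C\log(\delta/\eps)$. Apply Lemma~\ref{energy} with $\eta=\zeta^2$, where $\zeta$ is a cut-off between $B_1$ and $B_2$. Young's inequality and \eqref{D} give the claim.
\end{proof}

\subsection{The angle at the junctions}

Let $S_j$ be time slices of $u(\cdot,U)$, translated and dilated so that their boundary points go to infinity. A bounded sequence $p_j\in S_j$ is \emph{flat with limit} $\bar\omega$ if, for every large $R$, $\omega\to\bar\omega$ uniformly on the component of $S_j\cap\overline B_R$ containing $p_j$. The tangent lines on these components converge to at most three directions, determined by $\bar\omega$.

\begin{lemma}\label{flat}
Let $O_j$ be a flat sequence of junctions.
\begin{enumerate}[(i)]
\item Given $\ell>0$ and a unit vector $e$, for large $j$ there is a path of length $\ell$ starting at $O_j$ along which $\tau\cdot e\ge c_0$.
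\item If $p_j\in S_j$ is flat, there is $R$ such that $O_j$ and $p_j$ lie in the same component of $S_j\cap\overline B_R$ for large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Leave $O_j$, and each junction met afterwards, along a curve with $\tau\cdot e\ge2c_0$. The tangent changes by $o(1)$ along each curve. The path is injective, so it meets finitely many junctions.

(ii) Choose $\gamma\in(0,2c_0)$ different from the sines of the finitely many angles between limit directions of the two sequences. Let $d_0=\sup|O_j-p_j|$ and $R>\sup|O_j|+d_0/\gamma+d_0$. Suppose that the two components differ. Minimize
\[
|z-z'|+\gamma\,\mathrm{dist}(O_j,z)
\]
over $z$ in the component of $O_j$ and $z'$ in that of $p_j$, where $\mathrm{dist}$ is the intrinsic distance. The minimum is at most $d_0$, so it is attained inside $B_R$, and $z\ne z'$.

By \eqref{span} neither $z$ nor $z'$ is a junction; in particular $z\neq O_j$. Let $e$ be the direction of $z'-z$. Moving $z'$ gives $\tau(z')\cdot e=0$. Moving $z$ towards $O_j$, and then in the opposite direction, gives $|\tau(z)\cdot e|=\gamma$. The angle between the two tangent lines thus has sine $\gamma$, which is impossible for large $j$.
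\end{proof}

\begin{prop}\label{junction}
If $\omega^+>\omega^-$, then $\limsup_{t\to T}\omega(t,O)<\omega^+$ at every junction $O$ of $U$.
\end{prop}
\begin{proof}
Suppose that $\omega(t_j,O)\to\omega^+$ with $t_j\to T$. Let $z_j=u(t_j,O)$ and $r_j=\sqrt{T-t_j}+|z_j-z_0|$, so that $r_j\to0$. Choose positive $\eps_j\to0$ such that $v_j=\omega^++2\eps_j-\omega$ satisfies $v_j\ge\eps_j$ on $Q_{\sqrt{r_j}}(z_j,t_j)$ and $v_j(t_j,O)\le3\eps_j$. On this cylinder
\[
w_j=\frac{\log_+(\delta/v_j)}{\log(\delta/\eps_j)}
\]
takes values in $[0,1]$, and $w_j(t_j,O)\to1$. Doubling $v_j$ changes $w_j$ by $o(1)$.

Let $D=D(\varphi,\Lambda)$ be a large constant, fixed in Step 1. Let $\mathcal T_j$ be the set of times $t<t_j$ at which some junction with $w_j\ge1/2$ lies within distance $D\sqrt{t_j-t}$ of $z_j$. By smoothness, $\mathcal T_j$ contains all earlier times sufficiently close to $t_j$. Let $\sigma_j$ be the largest $\sigma\in(0,r_j]$ such that
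\[
|\mathcal T_j\cap(t_j-\sigma^2,t_j)|\ge\sigma^2/2 .
\]
Rescale parabolically so that $(z_j,t_j)$ becomes $(0,0)$ and $\sigma_j$ becomes $1$. Call the rescaled networks $S_j(t)$.

By Lemma~\ref{harnack}(ii), $\iint_{Q_R}(w_j)_s^2\to0$ for every $R$. After passing to a subsequence, almost every $t<0$ satisfies $\int_{S_j(t)\cap \overline B_R}(w_j)_s^2\,ds\to0$ for all $R$. Call such times \emph{good}. At a good time, \eqref{D} shows that the oscillation of $w_j$ on the components of $S_j(t)\cap\overline B_R$ tends to zero uniformly. In particular, a bounded sequence of points with $\liminf w_j>0$ is flat with limit $\omega^+$.

Some good $t\in(-1,0)$ belongs to the rescaled $\mathcal T_j$ for infinitely many $j$, and we pass to this subsequence. Let $O_j\in\overline B_D$ be the corresponding junctions. Let $t'\in(-16,-4)$ be any good time.

\smallskip\noindent\emph{Step 1. For large $j$, $S_j(t')$ has a junction in $\overline B_D(O_j)$ with $w_j\ge1/4$.}

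Suppose not, along a subsequence. Consider the components of $S_j(t')\cap\overline B_D(O_j)$ on which $w_j\ge1/4$ and which meet $\overline B_{c_1D}(O_j)$. They contain no junction, so they are almost straight chords of the ball, with one of three limit directions. They are disjoint. If $c_1=c_1(\varphi)<1/2$ is small, they must therefore have the same limit direction, which we may assume independent of $j$. Let $e$ be normal to it. Each chord has length at least $D$, so there are at most $\Lambda$ of them.

By Lemma~\ref{flat}(i), $S_j(t)$ contains a path from $O_j$, of length $\ell=c_1D-4C_0$, along which $\tau\cdot e\ge c_0$. On this path $w_j\ge1/2-o(1)$. By Lemma~\ref{harnack}(i), each of its points lies within distance $4C_0$ of one of the chords. Projecting onto $e$ gives $c_0\ell\le8C_0\Lambda+o(1)$. We fix $D$ so large that this is false.

\smallskip\noindent\emph{Step 2. We have $4\sigma_j>r_j$ for large $j$.}

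Lemma~\ref{harnack}(i), applied at $(t_j,O)$, gives a bounded sequence of points of $S_j(t')$ with $w_j\to1$. By Lemma~\ref{flat}(ii), $w_j\to1$ also at the junctions found in Step 1. These lie in $\overline B_{2D}$, and $2\le\sqrt{-t'}$. So $t'$ belongs to the rescaled $\mathcal T_j$ for large $j$. This holds for almost every $t'\in(-16,-4)$. By Fatou's lemma, the rescaled set $\mathcal T_j\cap(-16,0)$ has measure at least $12-o(1)>8$. The maximality of $\sigma_j$ proves the claim.

\smallskip\noindent\emph{Step 3. Conclusion.}

By Step 2, the rescaled position of $(z_0,T)$ stays bounded. By the definition of $\omega^-$, there are points at bounded rescaled positions and bounded positive rescaled times where $\omega\to\omega^-$. Apply the counterpart of Lemma~\ref{harnack} at these points, with $w_j$ defined in the same way for $\omega^-$. Along a further subsequence, for almost every $t'\in(-16,-4)$, we obtain a sequence in $S_j(t')$ which is flat with limit $\omega^-$. The junctions of Step 1 are flat with limit $\omega^+$. This contradicts Lemma~\ref{flat}(ii).
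\end{proof}

\subsection{Separation of the two extreme sheets}

\begin{theo}\label{continuity}
We have $\omega^+=\omega^-$.
\end{theo}
\begin{proof}
Suppose not, and let $0<\gamma<(\omega^+-\omega^-)/4$ be small. By Proposition~\ref{junction} and its counterpart, $\omega^-+\gamma<\omega<\omega^+-\gamma$ at the junctions for $t$ close to $T$.

Cut $U$ at finitely many regular points, not mapped to $z_0$ by $u(T,\cdot)$. We can do this so as to obtain a closed neighbourhood $U'$ of $\{p\in U:u(T,p)=z_0\}$ on which $\omega^--\gamma<\omega<\omega^++\gamma$ for $t$ close to $T$. Choose $b\in(\omega^+-\gamma,\omega^+)$ different from the limits of $\omega$ at the cut points.

On each arc of $U'$, the function $\theta-\vartheta(b)$ solves a linear parabolic equation with smooth coefficients, and for $t$ close to $T$ it does not vanish at the ends. By Angenent's theorem \cite{An1}, the number of zeros of such a solution is finite and nonincreasing, and it drops at each multiple zero. So all zeros are simple for $t$ close to $T$, and $\{\omega>b\}\cap U'$ consists of finitely many continuously moving arcs without junctions.

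One of these arcs, $I(t)$, contains points $p_j$ at times $t_j\to T$ with $u(t_j,p_j)\to z_0$ and $\omega(t_j,p_j)\to\omega^+$. Apply Lemma~\ref{harnack}(i) on this arc, with $\bar\omega$ slightly larger than $\omega^+$, and let $j\to\infty$. We find that, for $t$ close to $T$,
\begin{equation}\label{near}
\mathrm{dist}\big(z_0,u(t,I(t))\big)\le C_0\sqrt{T-t}.
\end{equation}
Take coordinates $(\xi,y)$ centred at $z_0$, with the $\xi$-axis in the direction corresponding to $\omega=\omega^+$ on this curve. Then $I(t)$ is a graph $y=f^+(t,\xi)$ with $|f^+_\xi|\le C\gamma$.

\smallskip
We claim that, for every $R$, the domain of $f^+(t,\cdot)$ contains $\{|\xi|\le R\sqrt{T-t}\}$ when $t$ is close to $T$. By \eqref{graph}, the function $\tilde v=-\int_0^{f^+_\xi}\alpha$ solves $\tilde v_t=\alpha\tilde v_{\xi\xi}$. It equals a constant $v_0>0$ at an end of $I(t)$ where $\omega=b$. It tends to $0$ along $(t_j,p_j)$, and its lower limit at $(z_0,T)$ is $0$.

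Suppose that the claim fails at times $t_*$ arbitrarily close to $T$. Rescale so that $t_*=-1$ and $T=0$. At time $-1$ the domain misses a half-line, say $\{\xi\ge R\}$. For large $B=B(R,\varphi)$, the function
\[
h=e^{-B(t+1)}\big(1-(\xi+(R+2)t)^2\big)_+^2
\]
satisfies $h_t\le\alpha h_{\xi\xi}$. Indeed, if $m$ denotes the expression in brackets, then $e^{B(t+1)}(h_t-\alpha h_{\xi\xi})\le-Bm^2+C_Rm-8\min\alpha$ where $m>0$.

At time $-1$, $h$ vanishes on the domain. By \eqref{near}, the part of the graph over the support of $h$ is close to $z_0$ in the original scale. It therefore contains no cut point, and $\tilde v\ge-o(1)$ on it as $t_*\to T$. The maximum principle gives $\tilde v+o(1)\ge v_0h$ there. Evaluating at $(t_j,p_j)$ and letting $j\to\infty$ gives $o(1)\ge v_0e^{-B}$. This contradiction proves the claim.

\smallskip
In the same way $\omega^-$ gives a graph $f^-$, which is disjoint from $f^+$. The axes of the two graphs belong to a finite set of directions independent of $\gamma$. If $\gamma$ is small they are parallel, since otherwise \eqref{near} and the claim would force the graphs to cross. The gap $\Delta=|f^+-f^-|$ is then positive, and by \eqref{graph}
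\[
\Delta_t=\alpha(f^+_\xi)\Delta_{\xi\xi}+\Gamma\Delta_\xi,\qquad |\Gamma|\le C|f^-_{\xi\xi}|\le C(T-t)^{-1/2}.
\]
This holds for $|\xi|\le R\sqrt{T-t}$ and $t$ close to $T$, with $C$ independent of $R$ by the interior estimates. The function
\[
\tilde h=(T-t)^{1/4}\Big(1-\frac{\xi^2}{R^2(T-t)}\Big)
\]
vanishes on the lateral boundary of this region. It satisfies
\[
\tilde h_t-\alpha\tilde h_{\xi\xi}-\Gamma\tilde h_\xi\le(T-t)^{-3/4}\big(-\tfrac14+C/R\big),
\]
so it is a subsolution for large $R$. Hence $\Delta(t,0)\ge c(T-t)^{1/4}$. But \eqref{near} gives $\Delta(t,0)\le C\sqrt{T-t}$, a contradiction.
\end{proof}

\section{Main result}\label{s6}

\begin{theo}\label{main}
Let $\varphi$ be a smooth elliptic anisotropy, and let $u$ be a geometric solution on $[0,T)$, $T<\infty$, with distinct endpoints. Assume one of (H1), (H2), (H3). If no loop shrinks at time $T$, then
\[
\sup_{0\le t<T}\|\kappa_\varphi\|_{L^2}<\infty .
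\]
Conversely, suppose that (b) holds in Definition~\ref{loop}, or that (a) and (H1) hold. Then
\[
\|\kappa_\varphi(t)\|_{L^2}^2\ge\frac{c}{\sqrt{T-t}}\qquad\text{for all } t<T,
\]
where $c>0$ depends only on $\varphi$ and $G$.
\end{theo}
\begin{proof}
Assume that no loop shrinks. Proposition~\ref{density} and Theorem~\ref{continuity} apply to every cluster. So on each edge $\theta$ extends continuously to $[0,T]\times[0,1]$, and $\theta(T,\cdot)$ is constant if the edge collapses.

Let $0<\eps<1$. There is $K$ such that, for $t$ close to $T$,
\begin{equation}\label{small}
\int_J|V|\,ds\le\eps\qquad\text{for every arc $J$ of an edge on which }|V|\ge K .
\end{equation}
Indeed, the integral is the oscillation of $\int_0^\theta\psi$ on $J$. It is bounded, so $J$ has length at most $C/K$. Now \eqref{small} follows from the uniform continuity of $\theta$ on non-collapsing edges, and from its vanishing oscillation on collapsing ones.

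Apply Lemma~\ref{path}. In case (ii) the cycle has $\oint\omega_s\,ds>0$, so it contains a non-collapsing edge. On this edge $\int V\,ds$ is bounded, and therefore $M\le C$. In case (i), if $cM\ge2K$, there is an arc $J$ on which $|V|$ passes from $m/2$ to some $m\ge cM$ while staying at least $m/2$. Then
\[
m^{3/2}\le C\int_J|V|^{1/2}|V_s|\,ds\le C\sqrt{\eps X}.
\]
In all cases $M^3\le C\eps X+C_\eps$.

Next let $f=(|V|-K)_+$, and let $J$ be a component of $\{f>0\}$ in an edge. By \eqref{small}, $\int_Jf^4\,ds\le\eps\max_Jf^3$. Either $J$ is the whole edge, or $f$ vanishes at one of its ends. In the second case the computation above gives $\max_Jf^3\le C\eps\int_JV_s^2\,ds$. Summing over $J$, we get $\int_GV^4\,ds\le C\eps X+C_\eps$. For small $\eps$, the first inequality in \eqref{cubic} now gives $E'\le C_\eps$ near $T$. So $E$ is bounded.

For the converse it suffices to show that $E$ is unbounded, since the rate then follows by integrating $E'\le CE^3$. If $E$ is bounded, then $\int|\kappa|\,ds\to0$ on any sequence of paths whose lengths tend to zero. This excludes (b). Under (H1), such a path, taken injective in the graph, eventually has at most two corners. Up to $o(1)$ its angles lie in an interval $[\theta,\beta^2(\theta)]$, whose length is at most $\pi-c$. So its two ends have different images, which excludes (a).
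\end{proof}

\begin{rem}\rm
If $\int_G|\kappa|\,ds$ is bounded, the network is a union of boundedly many $1$-Lipschitz graphs, and (H3) holds. Hence, for every network and every smooth elliptic anisotropy, a blow-up in $L^2$ without a shrinking loop would force a blow-up in $L^1$.
\end{rem}

We say that a network is \emph{embedded in a convex set} $\mathcal C$ if it is embedded, lies in the closed convex set $\mathcal C$, and has its endpoints on $\partial\mathcal C$.

\begin{cor}\label{embedded}
In Theorem~\ref{main}, let the initial network be embedded in a convex set. Then $\|\kappa_\varphi\|_{L^2}$ is unbounded if and only if a bounded region whose number of corners is not six shrinks to a point. In particular, it is bounded in each of the following cases:
\begin{enumerate}[(i)]
\item no curve collapses, with arbitrary $\varphi$ and $G$;
\item $G$ is a tree and $\varphi$ is Euclidean.
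\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{stay} excludes (a). The boundary of a bounded region with $n$ corners has $\oint\omega_s\,ds=(6-n)\pi/3$. The integral along a cycle is the sum of these numbers over the enclosed regions. By Lemma~\ref{regular}, a curve which shrinks to a point collapses. So (b) holds exactly when a region with $n\ne6$ shrinks to a point.
\end{proof}

Theorem~\ref{main} is an a priori estimate. To apply it to maximal solutions we use the following continuation criterion: if the maximal time is finite, then some length has lower limit zero or $\|\kappa_\varphi\|_{L^2}$ is unbounded. This is proved in \cite[Theorem 5.1]{KNP} for anisotropic triods, and in \cite{MNPS} for all isotropic networks. In both settings, a network embedded in a convex set therefore evolves until a curve collapses. For triods we can say more.

\begin{cor}\label{triod}
Let $u$ be the maximal solution of \cite{KNP} starting from an admissible triod with distinct endpoints $P^1,P^2,P^3$, and let $T\le\infty$ be its existence time.
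\begin{enumerate}[(i)]
\item If $T<\infty$, then the junction converges to an endpoint or a loop of type (a) shrinks. The norm $\|\kappa_\varphi\|_{L^2}$ is unbounded exactly when such a loop shrinks. This never happens if the initial triod is embedded in a convex set.
\item If $T=\infty$ and the $P^i$ are not collinear, the curves converge in $H^2$ to the segments $[z_*,P^i]$, where $z_*$ is the unique minimizer of $\mathcal L(z)=\sum_i\varphi^\circ((P^i-z)^\perp)$.
\item If the initial triod is embedded in the triangle $P^1P^2P^3$ and $z_*$ is not a vertex, then $T=\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) At most one curve can collapse, so (H1) holds. Combine Theorem~\ref{main}, Lemma~\ref{stay} and the continuation criterion.

(ii) Since $E$ is integrable at infinity and $E'\le CE^3$, we have $E\to0$. Take any sequence $t_j\to\infty$. Along a subsequence the curves converge in $H^2$ to segments from a point $z$ to the $P^i$, one of which may be a point. Their normals converge to constants $\nu^i$ satisfying \eqref{HC}. For every $z'$,
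\[
\mathcal L(z')\ge\sum_iN^i\cdot(P^i-z')^\perp=\sum_iN^i\cdot(P^i-z)^\perp=\mathcal L(z).
\]
As the $P^i$ are not collinear, $\mathcal L$ is strictly convex. Hence $z=z_*$.

(iii) Measure angles by the increment of $\Omega$. Condition \eqref{HC} holds at $z_*$, so $z_*$ is interior to the triangle, and $P^2-z_*$ and $P^3-z_*$ span an angle of measure $2\pi/3$. The vector $z_*-P^1$ is a positive combination of these two. So the angle of the triangle at $P^1$ has measure less than $2\pi/3$, and the same holds at the other vertices.

If $T<\infty$, then by (i) the junction converges to a vertex, say $P^1$. The second and third curves converge in $C^1$ and stay in the triangle. Their limit tangents at $P^1$ span an angle of measure $2\pi/3$, which is impossible.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma is De Giorgi's iteration, in the setting of Section~\ref{s5}.

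\begin{lemma}\label{DG}
If $f=(\omega-b_0)_+\le\delta$ on $Q_1$, then $\sup_{Q_{1/2}}f^2\le C\iint_{Q_1}f^2\,ds\,dt$, with $C=C(\varphi)$.
\end{lemma}
\begin{proof}
For $k>0$ let $f_m=(f-k(1-2^{-m}))_+$, $\rho_m=\frac12+2^{-m-1}$ and $I_m=\iint_{Q_{\rho_m}}f_m^2$. Let $h=f_{m+1}\zeta$, where $\zeta$ is a cut-off between $Q_{\rho_{m+1}}$ and $Q_{\rho_m}$. By \eqref{cacc},
\[
\sup_t\int h^2\,ds+\iint h_s^2\le C4^mI_m .
\]
Since $U$ is connected and $h=0$ on $\partial U$, we have $\|h\|_{L^\infty}^2\le2\|h\|_{L^2}\|h_s\|_{L^2}$ at each time. Hence $\iint h^6\le C(4^mI_m)^3$. The set $\{f_{m+1}>0\}\cap Q_{\rho_m}$ has measure at most $4^{m+1}k^{-2}I_m$. H\"older's inequality gives $I_{m+1}\le C16^mk^{-4/3}I_m^{5/3}$. So $I_m\to0$ if $k^2$ is a large enough multiple of $I_0$.
\end{proof}

\begin{lemma}\label{diam}
Suppose that every subarc of an embedded piecewise smooth arc satisfies $|A|\le K|d|^2$, where $d$ is its chord and $A$ the signed area between the two. Then every subarc has diameter at most $(1+4K)|d|$.
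\end{lemma}
\begin{proof}
Fix a subarc with chord $d$. Each of its points off the chord lies on a smaller subarc which meets the chord only at its ends. Together with a piece of the chord, this bounds a Jordan domain $\mathcal D$ of area at most $K|d|^2$. It suffices to show that every $z\in\mathcal D$ is at distance $\ell\le2K|d|$ from the chord.

Assume $\ell>0$. Choose an affine function $h$ with $|\nabla h|=1$, $h\le0$ on the chord and $h(z)=\ell$. Let $\mathcal D_y$ be the component of $\mathcal D\cap\{h>y\}$ containing $z$. For almost every $y\in(0,\ell)$ the line $\{h=y\}$ is transversal to the arc. It then contains a crosscut of $\mathcal D$ which lies on $\partial\mathcal D_y$ and separates $\mathcal D_y$ from the chord. By assumption this crosscut has length at least $\sqrt{|\mathcal D_y|/K}$, and it is contained in $\mathcal D_{y'}$ for $y'<y$. Therefore
\[
|\mathcal D_y|\ge\Phi(y):=\int_y^\ell\sqrt{|\mathcal D_{y'}|/K}\,dy'>0 .
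\]
Thus $-\Phi'\ge\sqrt{\Phi/K}$, and $\ell\le2\sqrt{K\Phi(0)}\le2K|d|$.
\end{proof}

The last lemma uses only the regularity that the solutions of \cite{KNP} have at $t=0$.

\begin{lemma}\label{stay}
A network which is initially embedded in a convex set $\mathcal C$ remains so, and (a) fails in Definition~\ref{loop}.
\end{lemma}
\begin{proof}
For a unit vector $e$, the function $w=e\cdot u$ solves $w_t=\psi w_{ss}+\lambda w_s$ on each edge. By \eqref{span} it has no local maximum at a junction. So the network stays in $\mathcal C$. If an interior point of an edge touched a supporting line at a positive time, the strong maximum principle would place the whole edge on that line. This is impossible, because every edge ends at a junction. Hence for $t>0$ only the endpoints lie on $\partial\mathcal C$.

Suppose that $t_1$ is the first time of self-intersection. There is $\ell>0$ such that, for $t\le t_1$, $u(t,\cdot)$ separates distinct points whose distance in the parameter graph is at most $\ell$. Let $m(t)$ be the minimum of $|u(p)-u(q)|$ over pairs at distance at least $\ell$. For $t<t_1$ close to $t_1$, a minimizing pair is an unconstrained local minimum and contains no endpoint. By \eqref{span} it contains no junction either. The two tangents are parallel, so $\psi$ has the same value at both points. Moving both points in the same direction, the second order condition gives $m'\ge0$ almost everywhere. This contradicts $m(t_1)=0$.

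Finally, in the double at $P$ the two copies lie on opposite sides of a supporting line at $P$. They can meet only at endpoints, and the other endpoints stay at a fixed positive distance from $P$. So (a) fails in the doubles as well.
\end{proof}

\end{document}
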